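\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\SS{\mathbb S}
\def\PP{\mathcal P}
\def\UU{\mathcal U}
\def\CC{\mathcal C}
\def\e{\varepsilon}
\def\k{\kappa}
\def\r{\rho}
\def\s{\sigma}
\def\g{\gamma}
\def\la{\lambda}
\def\de{\delta}
\def\sm{\setminus}
\def\d{\mathrm d}
\def\one{\mathbf 1}
\def\F{\bar F}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal life times of persistent cycles in every dimension, without percolation restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

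\begin{abstract}
We study the longest life times, measured as death time minus birth time, in the persistent homology of balls growing around a stationary Poisson point process in $\R^d$. Chenavier and Hirsch proved a Poisson approximation for features of dimension $d-1$, after discarding those born near the threshold for vacant percolation. We prove it in every feature dimension $1\le k\le d-1$, with no feature discarded. We also show that the largest life time in a window of volume $n$ has Gumbel fluctuations on an explicit scale. It equals $(v_{d,k}^{-1}\log n)^{1/d}$ up to an error $o(1)$ for $k\le d-2$ and $O(1)$ for $k=d-1$. For $k\le d-2$, the constant $v_{d,k}$ is the volume of a horn torus; for loops in $\R^3$ it is $2\pi^2$.
\end{abstract}

\maketitle

\section{Introduction}

When persistent homology is used to search for structure in a point cloud, the features that attract attention are those that live longest. Random points produce long-lived features as well. A long life time is therefore informative only once we know how long the features of pure noise can live. This is a question in extreme value theory, and the natural null model is a Poisson point process.

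Growing balls around the points assigns a birth time and a death time to every loop, hole or intermediate feature. One may compare these times through their ratio or through their difference. For the ratio, Bobrowski, Kahle and Skraba \cite{bks} found the order of the maximum, and Bobrowski and Skraba \cite{bs} recently proved a law of large numbers. Hirsch, Lundbye and Otto \cite{hlo} obtained a Poisson approximation for large ratios in the plane. They also treated higher dimensions under a bound on the death time that forces a sparse regime.

This paper concerns the difference. For $0$-dimensional features, its maximum corresponds to the longest edge of the minimal spanning tree \cite{longest}. In positive dimension, the best result known to us is that of Chenavier and Hirsch \cite{ch}. For holes, i.e., features of dimension $d-1$, they determined the leading order of the maximal life time and proved that suitably transformed exceedances converge to a Poisson process. Their theorem has three limitations. It does not cover dimensions $k\le d-2$, for instance loops in $\R^3$. It discards all holes born near the critical radius of vacant percolation. Finally, the life times are transformed by their unknown tail function, so that the size of the fluctuations remains open. The first two limitations are also pointed out in \cite{hlo} and \cite{bs}.

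Theorem \ref{main_thm} removes the first two limitations and shows that the fluctuations are Gumbel on an explicit scale. It also locates the maximum up to an additive error, with a leading constant that depends on $k$.

Two different mechanisms are involved. For $k\le d-2$, a long-lived cycle is linked with the core of a large empty tube, and the cheapest such tube is a horn torus. The idea of bounding neighborhoods of linked cycles by radial projection and the waist inequality for the sphere is due to Gromov \cite{gromov17}. We combine it with an entropy bound for empty regions that is precise enough to show that extremal features are born at subcritical radii.

For holes, the difficulty is that a birth time near the critical radius may depend on the whole window. We show that the range of radii in which this matters has length $(\log n)^{-1+1/(4d)+o(1)}$ at most, which is below the fluctuation scale $(\log n)^{-1+1/d}$. The argument combines a sharp threshold with a two-arm estimate, in the spirit of \cite{cerf,dkt,eh}. It needs no information on the critical phase.

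Section \ref{mod_sec} introduces the model and states the results. Section \ref{cs_sec} reduces them to three propositions by the Chen-Stein method, and these are proved in Sections \ref{scal_sec}--\ref{reg_sec}. The percolation estimates and the volume bounds for tubes are collected in two appendices.

\section{Model and main results}
\label{mod_sec}

Let $d\ge2$, let $\PP$ be a Poisson point process of intensity $1$ in $\R^d$, and let $W_n$ be the cube of volume $n$ centered at the origin $o$. We write $B_r(x)$ for the open ball, $B_r:=B_r(o)$, and $A^{(s)}:=A+B_s$ for the open $s$-neighborhood of a set $A$. The volume of the $j$-dimensional unit ball is $\k_j$, and $\k:=\k_d$. Put
$$\r(x):=\operatorname{dist}(x,\PP),\qquad O_r:=\{\r<r\}.$$
By the nerve theorem, $(O_r)_{r>0}$ has the same persistent homology as the \v Cech filtration. Homology is taken with coefficients in $\Z_2$.

Fix $1\le k\le d-1$. A $k$-cycle \emph{dies at} $z\in\R^d$ if it lies in $O_{\r(z)}$, does not bound there, and bounds in $O_{\r(z)}\cup\{z\}$. By Morse theory for distance functions \cite{ba}, $z$ is then a critical point of $\r$ of index $k+1$, namely the circumcenter of the simplex that kills the cycle. Almost surely, the critical points are locally finite and have distinct values. Let $\{Z_i\}_{i\ge1}$ be the points at which some $k$-cycle dies. The \emph{life time} of the feature centered at $Z_i$ is
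$$L_i:=\r(Z_i)-\inf\{t>0:\text{ some $k$-cycle in $O_t$ dies at $Z_i$}\}.$$
For a finite cloud in general position, these are the lengths of the persistence intervals. We call $Z_i$ an \emph{$\ell$-exceedance} if $L_i>\ell$, or equivalently, if a cycle in $O_{\r(Z_i)-\ell}$ dies at $Z_i$.

Let $K_z(t)$ be the connected component of $z$ in the vacant set $\{\r\ge t\}$. The vacant set is locally semialgebraic, so its components are path connected and locally finite. For $k=d-1$, Alexander duality shows that a point $z$ with $\r(z)>\ell$ is an $\ell$-exceedance if and only if
\begin{equation}\label{elder_eq}
K_z(\r(z)-\ell)\text{ is bounded and $z$ is the unique maximizer of $\r$ on it.}
\end{equation}
This is the elder rule used in \cite{ch}.

Let $N_\ell(D)$ be the number of $\ell$-exceedances in $D\subset\R^d$, and put $\F(\ell):=\E[N_\ell(W_1)]$. For $k=d-1$, set $v=v_{d,k}:=\k$. For $k\le d-2$, set $m:=d-1-k$ and let $v=v_{d,k}$ be the volume of the $1$-neighborhood of the unit sphere $\SS^m\subset\R^{m+1}\subset\R^d$. In terms of the Beta function,
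$$v_{d,k}=2^d(m+1)\k_{m+1}\k_k\,\mathrm B\big(m+1+\tfrac k2,\,1+\tfrac k2\big).$$
Finally, define
$$\g_n:=(v^{-1}\log n)^{1/d},\qquad a_n:=dv\g_n^{d-1},\qquad u_n:=\inf\{\ell>0:n\F(\ell)\le1\}.$$

\begin{theorem}[Maximal life times, \v Cech filtration]\label{main_thm}
Let $d\ge2$ and $1\le k\le d-1$. As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] $u_n=\g_n+o(1)$ if $k\le d-2$, and $u_n=\g_n+O(1)$ if $k=d-1$.
\item[(ii)] $\{(n^{-1/d}Z_i,\,a_n(L_i-u_n))\}_{Z_i\in W_n}$ converges in distribution to a Poisson point process on $W_1\times(-\infty,\infty]$ with intensity $\d x\,e^{-s}\d s$.
\item[(iii)] $\{(n^{-1/d}Z_i,\,n\F(L_i))\}_{Z_i\in W_n}$ converges in distribution to a Poisson point process on $W_1\times[0,\infty)$ with intensity $1$.
\end{enumerate}
\end{theorem}

The following is an immediate consequence.

\begin{corollary}[Gumbel limit]
Let $M_n:=\max_{Z_i\in W_n}L_i$. For every $s\in\R$,
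$$\P\big(a_n(M_n-u_n)\le s\big)\to\exp(-e^{-s}).$$
Moreover, $M_n-\g_n\to0$ in probability if $k\le d-2$, and $M_n-\g_n$ is tight if $k=d-1$.
\end{corollary}

For example, the most persistent loop in $\R^3$ has life time $(\log n/(2\pi^2))^{1/3}+o(1)$ in probability.

\begin{remark}
For $k=d-1$, and for the subfamily of holes born outside a fixed interval around the critical radius, \cite[Theorem 2.1]{ch} gives part (iii) and $u_n/\g_n\to1$. Theorem \ref{main_thm} counts all features.
\end{remark}

\begin{remark}
The scale $a_n$ is explicit, but we do not determine the centering $u_n$ to precision $1/a_n$. In particular, we do not identify the $O(1)$ term for holes. The Vietoris-Rips filtration is not treated here.
\end{remark}

\section{The Chen-Stein method}
\label{cs_sec}

The proof rests on three propositions. Unless stated otherwise, asymptotic notation refers to $\ell\to\infty$, and $c,C>0$ are constants that do not depend on $\ell$ and may change from line to line.

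\begin{proposition}[Scaling]\label{scal_prop}
We have $\log\F(\ell)=-v\ell^d+o(\ell^{d-1})$ if $k\le d-2$, and $\log\F(\ell)=-v\ell^d+O(\ell^{d-1})$ if $k=d-1$.
\end{proposition}

Put $R_\ell:=3\ell^{d+1}$ if $k\le d-2$, and $R_\ell:=2\exp(2\ell^{d-1/4})$ if $k=d-1$.

\begin{proposition}[Localization and no multiple exceedances]\label{loc_prop}
For large $\ell$ there is an event $Y_\ell$, determined by $\PP\cap B_{R_\ell}$, whose translates $Y_\ell(x)$ satisfy
$$\E\big|N_\ell(W_1)-\one_{Y_\ell}\big|=o(\F(\ell))\qquad\text{and}\qquad\sum_{x\in\Z^d,\ 0<|x|\le5R_\ell}\P\big(Y_\ell\cap Y_\ell(x)\big)=o(\F(\ell)).$$
\end{proposition}

\begin{proposition}[Regularity]\label{reg_prop}
For every $s\in\R$, we have $\F\big(\ell+s/(dv\ell^{d-1})\big)/\F(\ell)\to e^{-s}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Part (i) follows from Proposition \ref{scal_prop}. Proposition \ref{reg_prop} and the definition of $u_n$ then give
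\begin{equation}\label{tail_eq}
n\F(u_n+s/a_n)\to e^{-s}.
\end{equation}
By monotonicity, this holds locally uniformly on $(-\infty,\infty]$, so (iii) follows from (ii).

Let $\nu(\d x,\d s):=\d x\,e^{-s}\d s$, and let $G$ be a finite union of sets $W'\times(s,s']$ with $W'\subset W_1$ a box. By stationarity and \eqref{tail_eq}, the expected number of points in $G$ tends to $\nu(G)$. By Kallenberg's theorem \cite[Theorem A.1]{llr}, it remains to show that $G$ is empty with limiting probability $e^{-\nu(G)}$.

Let $s_0<\dots<s_J$ be the finite endpoints occurring in $G$, and put $\ell_j:=u_n+s_j/a_n$. Divide space into the cubes $x+W_1$, $x\in\Z^d$. The $o(n)$ cubes that meet the boundary of one of the boxes $n^{1/d}W'$ contain $o(1)$ $\ell_0$-exceedances on average, and we discard them. For any other cube in $W_n$, the number of points that it contributes to $G$ is a fixed linear combination of the numbers $N_{\ell_j}(x+W_1)$. Let $I_x$ be the indicator that $Y_{\ell_0}(x)$ occurs and that the same combination of the $\one_{Y_{\ell_j}(x)}$ equals $1$. By Proposition \ref{loc_prop}, $I_x$ differs from the contribution of the cube by $o(1/n)$ in $L^1$. In particular, $\sum_x\E I_x\to\nu(G)$.

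For large $n$, we have $R_{\ell_j}\le2R_{\ell_0}$. So $I_x$ is independent of the family of all $I_y$ with $|x-y|>5R_{\ell_0}$. The Chen-Stein bound \cite[Theorem 1]{agg} gives
$$\Big|\P\Big(\sum_xI_x=0\Big)-e^{-\sum_x\E I_x}\Big|\le\sum_{|x-y|\le5R_{\ell_0}}\E I_x\,\E I_y+\sum_{0<|x-y|\le5R_{\ell_0}}\E[I_xI_y].$$
The first sum is $O(R_{\ell_0}^d/n)=n^{-1+o(1)}$. The second is $o(1)$ by Proposition \ref{loc_prop}.
\end{proof}

\section{Scaling of $\F$}
\label{scal_sec}

We begin with two elementary facts. First, for every set $A$ and $0<s'\le s$,
\begin{equation}\label{kneser_eq}
|A^{(s')}|\ge(s'/s)^d|A^{(s)}|.
\end{equation}
For finite $A$, this follows by shrinking each Voronoi cell towards its nucleus. The general case follows by approximation.

Second, fix $t_0\in(0,1)$ with $\k(2t_0)^d\le1/2$. Let $S_R$ be the event that every component of $O_{t_0}$ whose convex hull meets $B_{R/2}$ is contained in $B_R$. For large $R$,
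\begin{equation}\label{peierls_eq}
\P(S_R^c)\le e^{-cR}.
\end{equation}
Indeed, the expected number of chains of $N+1$ distinct Poisson points that start in a given unit cube and have steps shorter than $2t_0$ is at most $2^{-N}$. So all components are bounded. A component that violates $S_R$ and reaches maximal distance $s\ge R$ from $o$ has diameter at least $s/2$, hence contains such a chain with $N\ge cs$. Summing over $s$ gives \eqref{peierls_eq}.

\begin{proof}[Proof of Proposition \ref{scal_prop} for $k=d-1$]
An $\ell$-exceedance $z$ satisfies $B_\ell(z)\subset K_z(\r(z)-\ell)$. By \eqref{elder_eq}, distinct exceedances are therefore at distance at least $\ell$. An exceedance in $W_1$ forces $B_{\ell-\sqrt d}$ to be empty, which gives the upper bound.

Conversely, with probability at least $\exp(-\k\ell^d-C\ell^{d-1})$, the ball $B_{\ell+1}$ is empty and $\partial B_{\ell+2}\subset O_1$. Then the maximizer of $\r$ on $K_o(1)$ is an $\ell$-exceedance in $B_{\ell+2}$.
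\end{proof}

In the rest of this section, $k\le d-2$, so that $d\ge3$. A $k$-cycle in $\R^d\sm A$ is \emph{linked} with the compact set $A$ if it does not bound in $\R^d\sm A$. The following geometric input is proved in Appendix \ref{vol_sec}.

\begin{proposition}[Volume of linked tubes]\label{tube_prop}
There is $\eta\in(0,\k)$ such that the following holds for all $s>0$.
\begin{enumerate}
\item[(i)] If a compact set $A$ is linked with a $k$-cycle in $\R^d\sm A^{(s)}$, then $|A^{(s)}|\ge vs^d$.
\item[(ii)] Let $A=A_1\cup A_2$ with $A_1,A_2$ compact and connected. Let $\Gamma_1,\Gamma_2$ be $k$-cycles in $\R^d\sm A^{(s)}$ such that $\Gamma_i$ is linked with $A_i$ for $i=1,2$, while $\Gamma_1$ is not linked with $A_2$. Then $|A^{(s)}|\ge(v+\eta)s^d$.
\end{enumerate}
\end{proposition}

To turn volumes into probabilities, we have to count the possible shapes of an empty region. Let $\UU_s$ be the union of all balls $B_s(x)$ with $|x|\le\ell^{d+2}$ and $\r(x)\ge s$. It contains no Poisson point. The net in the next proof is a variant of Dudley's approximation of convex bodies \cite{dudley}.

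\begin{lemma}[Empty regions]\label{void_lem}
Let $|s-\ell|\le1$ and $\ell^d\le w\le C\ell^d$. There is a deterministic family of $\exp(o(\ell^{d-1}))$ Borel sets, each of volume $w-o(\ell^{d-1})$, with the following property: if $A\subset\bar B_{\ell^{d+2}}$ and $|A^{(s)}|\ge w$, then $A^{(s)}$ contains a member of the family. In particular,
$$\P(|\UU_s|\ge w)\le\exp(-w+o(\ell^{d-1})).$$
The same holds with $c\ell^d$ in place of the lower bound $\ell^d$ on $w$.
\end{lemma}

\begin{proof}
Adding points one at a time, we may replace $A$ by a finite subset with $w-1\le|A^{(s)}|\le w+\k s^d$. Such a set is covered by a bounded number of balls of radius $2s$. Let $\pi(x)$ be a point of $A$ closest to $x$, and put $\e:=\ell^{-1/10}$.

Take a maximal $\sqrt{\e\ell}$-separated subset of $\{x+\pi(x):x\in A^{(s)}\}$. Since $\langle x-x',\pi(x)-\pi(x')\rangle\ge0$, it yields a set $X'$ of at most $C(\ell/\e)^{d/2}$ points such that each $x\in A^{(s)}$ has some $x'\in X'$ with $|x-x'|^2+|\pi(x)-\pi(x')|^2\le\e\ell$. From $|x'-\pi(x')|\le|x'-\pi(x)|$ we get
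$$|x-\pi(x')|^2-|x-\pi(x)|^2\le2\langle x-x',\pi(x)-\pi(x')\rangle\le\e\ell.$$
Round the points of $\pi(X')$ to a grid, moving each by at most $\e$, and call the result $F$. Then $A^{(s-3\e)}\subset F^{(s-\e)}\subset A^{(s)}$. By \eqref{kneser_eq}, $|F^{(s-\e)}|\ge w-C\e\ell^{d-1}$. The logarithm of the number of possible sets $F$ is $O((\ell/\e)^{d/2}\log\ell)$, which is $o(\ell^{d-1})$ because $d\ge3$. Finally, replace each $F^{(s-\e)}$ that arises by a subset of volume exactly $w-C\e\ell^{d-1}$.
\end{proof}

Let $G_\ell$ be the event that $S_{\ell^{d+1}}$ occurs and that
$$|\UU_{\ell-1}|<(v+\eta)(\ell-1)^d,\qquad|\UU_{\ell+t_0}|<(v^{1/d}\ell+\k^{1/d}t_0)^d.$$
By Lemma \ref{void_lem} and \eqref{peierls_eq}, $\P(G_\ell^c)\le\exp(-v\ell^d-c\ell^{d-1})$.

Every critical point in $W_1$ is determined by at most $d+1$ Poisson points in $\bar B_{\r(o)+\sqrt d}$. So the number of critical points in $W_1$ has $L^q$-norm at most $Cq^C$ for all $q\ge1$. H\"older's inequality with $q=\ell^d$ now gives
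\begin{equation}\label{bad_eq}
\P(G_\ell^c)+\E[N_\ell(W_1);G_\ell^c]\le\exp(-v\ell^d-c\ell^{d-1}).
\end{equation}

For an exceedance $z$, write $A_z:=K_z(\r(z))$.

\begin{lemma}[Structure of exceedances]\label{struc_lem}
There is a constant $M\ge5$ such that, for large $\ell$, the following holds on $G_\ell$.
\begin{enumerate}
\item[(a)] If $z\in B_{\ell^{d+2}/2}$ is an $\ell$-exceedance, then $\operatorname{diam}A_z\le(M-3)\ell$, $|A_z^{(\ell)}|\ge v\ell^d$ and $\r(z)<\ell+t_0$. Every cycle that dies at $z$ is linked with $A_z$.
\item[(b)] There is at most one $\ell$-exceedance in $B_{\ell^{d+2}/2}$.
\item[(c)] If there is one in $W_1$, then $\r<\ell-1$ on $B_{\ell^{d+2}}\sm B_{M\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A connected set of diameter $D$ has an $s$-neighborhood of volume at least $\k_{d-1}s^{d-1}D$. So the bound on $|\UU_{\ell-1}|$ bounds the diameter of $A_z$.

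Let $r=\r(z)$ and let $\Gamma$ die at $z$. The open sets $\R^d\sm A_z$ and $O_r\cup A_z$ cover $\R^d$ and intersect in $O_r$. The cycle $\Gamma$ bounds in the second set but not in the intersection. By the Mayer-Vietoris sequence, it does not bound in the first, so it is linked with $A_z$.

We may take $\Gamma$ in $O_{r-\ell}$, hence outside $A_z^{(\ell)}$. Proposition \ref{tube_prop}(i) gives $|A_z^{(\ell)}|\ge v\ell^d$. If $r\ge\ell+t_0$, then $A_z^{(\ell+t_0)}\subset\UU_{\ell+t_0}$, and the Brunn-Minkowski inequality contradicts $G_\ell$.

(b) Let $z_1,z_2$ be two exceedances with $\r(z_1)<\r(z_2)$. By (a), there are cycles $\Gamma_i$ in $O_{t_0}$ that die at $z_i$. Both avoid $(A_{z_1}\cup A_{z_2})^{(\ell-1)}$. The cycle $\Gamma_1$ bounds in $O_{\r(z_2)}$, so it is not linked with $A_{z_2}$. Proposition \ref{tube_prop}(ii) contradicts the bound on $|\UU_{\ell-1}|$.

(c) We have $|A_z^{(\ell-1)}|\ge v(\ell-1)^d$. A point of $B_{\ell^{d+2}}$ with $\r\ge\ell-1$ at distance at least $2\ell$ from $A_z$ would add a disjoint ball to $\UU_{\ell-1}$. This is impossible because $\eta<\k$.
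\end{proof}

\begin{proof}[Proof of Proposition \ref{scal_prop} for $k\le d-2$]
By Lemma \ref{struc_lem},
$$\F(\ell)\le\P(|\UU_\ell|\ge v\ell^d)+\E[N_\ell(W_1);G_\ell^c].$$
So the upper bound follows from Lemma \ref{void_lem} and \eqref{bad_eq}.

For the lower bound, fix $\e\in(0,1/10)$ and put $r:=\ell+3\e$ and $A:=r\SS^m$. Let $\Gamma$ be the boundary of the $(k+1)$-dimensional disk of radius $r$ that is normal to $A$ and centered at a point of $A$. Then $\Gamma$ is linked with $A$, and all its points are at distance $r$ from $A$. Let $E$ be the event that $A^{(r-\e)}$ is empty and that there is a Poisson point within distance $\e/2$ of each point of a fixed $\e/2$-net of $\Gamma$. By independence and the Harris inequality,
$$\P(E)\ge\exp(-vr^d-C_\e\ell^k).$$
On $E$, the cycle $\Gamma$ lies in $O_\e$. It does not bound in $O_{r-\e}$, and it bounds in $O_{r+\e}$.

Assume in addition that $|\UU_{\ell-1}|<(v+\eta)(\ell-1)^d$. As in Lemma \ref{struc_lem}(c), we then have $\r<\ell-1$ on $B_{\ell^{d+2}}\sm B_{4\ell}$. Retracting onto $\bar B_{5\ell}$ shows that, for $t\ge\ell$, the cycle $\Gamma$ bounds in $O_t$ if and only if it bounds in $O_t\cap\bar B_{5\ell}$. In this range of $t$, the homology of the latter set changes only at the finitely many critical points in $B_{4\ell}$. So $\Gamma$ dies at one of them, whose life time is at least $r-2\e>\ell$. Hence
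$$|B_{4\ell}|\,\F(\ell)\ge\exp(-vr^d-C_\e\ell^k)-\exp(-(v+\eta/2)\ell^d).$$
Since $k\le d-2$ and $\e$ is arbitrary, the claim follows.
\end{proof}

\section{Proof of Proposition \ref{loc_prop}}
\label{loc_sec}

\subsection{Features of dimension $k\le d-2$}
Put $R:=\ell^{d+1}$. Let $Y_\ell$ be the event that
\begin{itemize}
\item $\r<\ell-1$ on $\bar B_{2R}\sm B_{M\ell}$, and
\item there is $z\in W_1$ with $\ell<\r(z)<\ell+t_0$ at which a cycle in $O_{\r(z)-\ell}\cap B_R$ dies.
\end{itemize}
Under the first condition, the radial retraction onto $\bar B_{2R}$ maps $O_{\r(z)}$ and $O_{\r(z)}\cup\{z\}$ into themselves. So the second condition can be decided inside $\bar B_{2R}$, and $Y_\ell$ is determined by $\PP\cap B_{3R}$. Clearly, $Y_\ell$ implies $N_\ell(W_1)\ge1$.

Conversely, suppose that $G_\ell$ occurs and that $z\in W_1$ is an exceedance, with $r=\r(z)$. By Lemma \ref{struc_lem}, it is the only one, $r<\ell+t_0$, and the first condition holds. Let $\Gamma\subset O_{r-\ell}$ die at $z$. Write $\Gamma=\Gamma'+\Gamma''$, where $\Gamma''$ is the part lying in those components of $O_{t_0}$ whose convex hull misses $B_{M\ell}$. Then $\Gamma''$ bounds outside $B_{M\ell}$, and $\Gamma'\subset B_R$ because $S_R$ occurs.

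It follows that $\Gamma'$ is linked with $A_z$, so it does not bound in $O_r$. It does bound in $O_r\cup\{z\}\cup B_{M\ell}^c$, and hence, after retraction, in $O_r\cup\{z\}$. Thus $\Gamma'$ dies at $z$, and $Y_\ell$ occurs.

We have shown that $N_\ell(W_1)=\one_{Y_\ell}$ on $G_\ell$. By Lemma \ref{struc_lem}(b), also $Y_\ell\cap Y_\ell(x)\subset G_\ell^c$ for $x\in\Z^d$ with $0<|x|\le15R$. Both assertions now follow from \eqref{bad_eq} and Proposition \ref{scal_prop}.\qed

\subsection{Holes}
\label{hole_sec}
Let $k=d-1$, abbreviate $\F:=\F(\ell)$, and put
$$\s:=\ell^{1/2-d},\qquad\zeta:=\ell^{1-d}\log\ell,\qquad R:=\exp(\ell^{d-1/4}).$$
A stationary family of points is \emph{negligible} if its intensity is $o(\F)$. The \emph{level} of a local maximum $z$ of $\r$ is $t=\r(z)-\ell$. An exceedance $z$ of level $t$ is \emph{clean} if $\r<\r(z)-\zeta$ on $K_z(t)\sm B_{5\ell}(z)$. Cleanness will be needed in Section \ref{reg_sec}.

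By the Mecke and Blaschke-Petkantschin formulas \cite[Theorem 7.3.1]{sw}, the local maxima with value in $\d r$ have intensity $c_dr^{d^2-1}e^{-\k r^d}\d r$. Seen from such a maximum, the configuration is
\begin{equation}\label{palm_eq}
(\PP\sm B_r)\cup\{rU_0,\dots,rU_d\}.
\end{equation}
Here the unit vectors $U_i$ are independent of $\PP$, their law does not depend on $r$, and $o$ lies in the interior of their convex hull. Let $H(r)$ be the intensity of local maxima with value above $r$. For large $r$,
\begin{equation}\label{H_eq}
H(r)\ge e^{-\k r^d}\qquad\text{and}\qquad|H'(r)|\le Cr^{d-1}H(r).
\end{equation}
By Proposition \ref{scal_prop}, there is a constant $T>1$ with $H(\ell+T)=o(\F)$. So levels above $T$ are negligible.

Next, we record that
\begin{equation}\label{cont_eq}
\F(\ell+\s)\sim\F(\ell).
\end{equation}
Indeed, let $\F_\la$ be the analog of $\F$ for a process of intensity $\la\ge1$. Adding points outside $\bar B_r$ to \eqref{palm_eq} preserves \eqref{elder_eq}. Hence
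$$\la\F(\la^{1/d}\ell)=\F_\la(\ell)\ge e^{-(\la-1)\k(\ell+T)^d}\big(\F(\ell)-H(\ell+T)\big),$$
where the equality follows by scaling. The choice $\la^{1/d}=1+\s/\ell$ gives \eqref{cont_eq}.

We now define a finite-size critical radius. Let $\vartheta_V(t):=\P(|K_o(t)|>Vt^d)$, which is nonincreasing in $t$ by scaling. For a constant $p\ge1$ to be fixed in Step 1, put
$$V_\pm:=\ell^{\pm p}/\F,\qquad t^*:=\inf\{t\in[t_0,T]:\vartheta_{V_-}(t)\le\ell^{-p}\},$$
with $\inf\varnothing:=T$.

\medskip\noindent\textbf{Step 1: late births.}
\emph{Up to a negligible family, all local maxima of level in $(t^*+\s,T]$ are clean exceedances. Moreover,}
\begin{equation}\label{late_eq}
H(\ell+t^*+\s)\le3\F.
\end{equation}

In this step, the constants do not depend on $p$. Fix such a level $t$, put $r=\ell+t$, and consider the configuration \eqref{palm_eq}. Let $K$ be the union of $\bar B_{2\ell}$ and of all components of $\{\operatorname{dist}(\cdot,\PP)\ge t\}$ that meet this ball. Then $K$ contains the vacant component of $o$ at radius $t$ in \eqref{palm_eq}, and $K$ grows when points are deleted from $\PP$.

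The set $K^{(\s)}$ is covered by $B_{3\ell}$ and by those components of $\{\operatorname{dist}(\cdot,\PP)\ge t-\s\}$ that contain a ball of radius $\s$ inside $B_{3\ell}$. There are at most $(3\ell/\s)^d$ such components. By Markov's inequality, the probability that one of them has volume above $V_-T^d$ is at most $(3\ell/\s)^d\ell^{-p}$. So by \eqref{kneser_eq}, with probability at least $1-\ell^{C-p}$,
\begin{equation}\label{small_eq}
|K^{(3\ell)}|\le\ell^CV_-.
\end{equation}
In this case we call $K$ \emph{small}. A small $K$ is bounded.

Suppose that $K$ is small and contains a point $y$ with $|y|\ge5\ell$ at distance at least $r-\zeta$ from \eqref{palm_eq}. Then $\PP\cap B_{r-2\zeta}(y')=\varnothing$ for all $y'\in B_\zeta(y)$. Conditioning on such a ball being empty amounts to deleting the points in it. If $K$ is small and comes within distance $\zeta$ of $y'$ after this deletion, then before the deletion it was small and $y'\in K^{(3\ell)}$. By Markov's inequality and \eqref{H_eq}, the probability of the above event is thus at most
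$$C\zeta^{-d}e^{-\k(r-2\zeta)^d}\,\E\big[|K^{(3\ell)}|;K\text{ small}\big]\le\ell^{C-p}H(r)/\F.$$

Finally, suppose that some $y$ with $0<|y|<5\ell$ has distance at least $r$ from \eqref{palm_eq}. The inequalities $|y-rU_i|\ge r$ force $|y|\ge2r\iota$, where $\iota:=\min_{|x|=1}\max_i\langle x,U_i\rangle>0$. The set $B_r(y)\sm B_r$ is then empty and has volume at least $c\iota\ell^d$. Conditioning on $\iota$ and taking a union bound over a lattice point next to $y$ shows that this has probability $o(1)$, uniformly in $t$.

Now fix $p$ so large that all the above powers $\ell^{C-p}$ tend to $0$. Then a local maximum of level in $(t^*+\s,T]$ and value $r$ is a clean exceedance with probability $1-o(1)$, uniformly as long as $H(r)\le3\F$. If \eqref{late_eq} failed, then the maxima with value above the solution of $H(r)=3\F$ would give $\F\ge(3-o(1))\F$. So \eqref{late_eq} holds, and the first claim follows as well.

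\medskip\noindent\textbf{Step 2: the critical window.}
\emph{The local maxima of level in $[t^*-3\s,t^*+\s]$ are negligible.} This follows from \eqref{H_eq} and \eqref{late_eq}, since $\s\ell^{d-1}\to0$.

\medskip\noindent\textbf{Step 3: early births.}
\emph{Up to a negligible family, all exceedances $z$ of level $t<t^*-3\s$ satisfy $K_z(t)\subset B_{R^2}(z)$.}

If $t\le t_0$, then a cycle in a single component of $O_{t_0}$ encloses $K_z(t)$, and the claim follows from \eqref{peierls_eq}. So assume that $t_0<t<t^*-3\s$. Then $\vartheta_{V_-}(t^*-\s/2)>\ell^{-p}$. Since $(\log\ell)^2/\log R=o(\s)$, Corollary \ref{grow_cor} yields $\vartheta_{V_+}(t^*-\s)\ge\ell^{-p}/2$. By Proposition \ref{perc_prop}, for almost every $t'\in[t_0/2,t^*-\s]$,
\begin{equation}\label{med_eq}
\vartheta_R(t')-\vartheta_{V_+}(t')\le C\ell^p\big(R^{-c(t^*-\s-t')}+R^{-1/2}|\vartheta_{V_+}'(t')|\big).
\end{equation}

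By \eqref{cont_eq}, we may assume that $z$ is an $(\ell+\s)$-exceedance. For distinct such points, the sets $K_z(\r(z)-\ell-\s)$ are disjoint. Otherwise, the set belonging to the lower maximum would contain the higher maximum, contrary to \eqref{elder_eq}. By stationarity, the points whose set has volume above $\ell^{1/2}/\F$ therefore have intensity at most $\ell^{-1/2}\F$. So we may also assume that $|K_z(t-\s)|\le\ell^{1/2}/\F$.

Suppose that such a point $z$ violates the claim. Then for all $x\in B_{\s/4}(z)$ and $t'\in[t-\s,t-\s/2]$, the following event $E(x,t')$ occurs:
\begin{itemize}
\item $B_{\ell+t'}(x)$ is empty and $|K_x(t')|\le\ell^{1/2}/\F$;
\item $K_x(t')\sm B_{2\ell}(x)$ contains a path from $\partial B_{2\ell}(x)$ to $\partial B_{R^2/2}(x)$ on which $\r\ge t'+\s/2$.
\end{itemize}
Exceedances are $\ell$-separated, so the violating points have intensity at most
$$C\s^{-d-1}\int_{t_0/2}^{t^*-3\s}\P(E(o,t'))\,\d t'.$$

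To estimate the integrand, realize the conditioning on the empty ball by deleting its points. Before the deletion, the $\s/2$-neighborhood of the path already lies in a single vacant component at radius $t'$. This component is contained in the component of $o$ after the deletion. Hence its volume lies in $(Rt'^d,V_+t'^d]$, and it contains a ball of radius $\s/2$ inside $B_{3\ell}$. By Markov's inequality,
$$\P(E(o,t'))\le e^{-\k(\ell+t')^d}(6\ell/\s)^d\big(\vartheta_R(t')-\vartheta_{V_+}(t')\big).$$
By \eqref{H_eq} and \eqref{late_eq}, the first factor is at most $C\F e^{C\ell^{d-1}(t^*-t')}$. Now insert \eqref{med_eq}, and use that $\int|\vartheta_{V_+}'|\le1$ and $\ell^{d-1}=o(\log R)$. The intensity in question is then at most $\ell^C(R^{-c\s}+R^{-1/3})\F$. This is $o(\F)$ because $\s\log R=\ell^{1/4}$.

\medskip\noindent\textbf{Step 4: conclusion.}
Two balls of radius $\ell-C$ whose centers are at distance at least $\ell/2$ cover a volume of at least $(\k+c)\ell^d$. As $\log R=o(\ell^d)$, a union bound over lattice points gives
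\begin{equation}\label{pair_eq}
\P\big(\r(z)\wedge\r(y)\ge\ell-1\text{ for some }z\in W_1,\ \ell\le|y-z|\le R^3\big)\le e^{-(\k+c)\ell^d}.
\end{equation}

Let $Y_\ell$ be the event that some $z\in W_1$ of level $t\in(0,T]$ is the unique maximizer of $\r$ on $B_\ell(z)$, and that either $t>t^*+\s$, or $z$ is an exceedance with $K_z(t)\subset B_{R^2}(z)$. This event is determined by $\PP\cap B_{2R^2}$. Since $N_\ell(W_1)\le1$, Steps 1--3 give the first assertion of the proposition. Points that witness two different translates of $Y_\ell$ are at distance at least $\ell$, so \eqref{pair_eq} gives the second.

Steps 1--3 and \eqref{pair_eq} also show that
\begin{equation}\label{clean_eq}
\text{up to a negligible family, all exceedances are clean and have level at most }T.
\end{equation}
This completes the proof.\qed

\section{Proof of Proposition \ref{reg_prop}}
\label{reg_sec}

The idea is to dilate the empty region while preserving volumes far away from it. For $k=d-1$, set $M:=5$. Let $D:=B_{M'\ell}$ with $M':=2M+3$, and let $\e=O(\ell^{-d})$ be of either sign. Define a radial homeomorphism $\Psi$ of $\R^d$ by
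$$\Psi(x)=(1+\e)x\quad\text{on }D,\qquad|\Psi(x)|^d=|x|^d+\big((1+\e)^d-1\big)(M'\ell)^d\quad\text{outside }D.$$
It preserves volume outside $D$, and both $\Psi$ and $\Psi^{-1}$ are $(1+C|\e|)$-Lipschitz. Let $\r'$ be the distance function of $\Psi(\PP)$. Then $\r'\circ\Psi=(1+O(\e))\r$ everywhere, and $\r'(\Psi x)=(1+\e)\r(x)$ whenever $\bar B_{\r(x)}(x)\subset D$.

For $k\le d-2$, let $E:=Y_\ell\cap G_\ell$. For $k=d-1$, let $E$ be the event that $W_1$ contains a clean exceedance of level at most $T$. By Section \ref{loc_sec}, $\P(E)\sim\F(\ell)$ in both cases. On $E$, let $z$ be the exceedance in $W_1$, and put $r=\r(z)$, $t=r-\ell$ and $r'=(1+\e)r$. We claim that $\Psi z$ is an $\ell'$-exceedance of $\Psi(\PP)$, where
$$\ell':=(1+\e)\ell-C|\e|.$$

If $k\le d-2$, then $\r'\circ\Psi=(1+\e)\r$ on $B_{M\ell}$, and $\r'\circ\Psi<r'$ on $\bar B_{2R}\sm B_{M\ell}$, where $R=\ell^{d+1}$. So within $\bar B_{2R}$, the map $\Psi$ sends $\{\r<r\}$ exactly onto $\{\r'<r'\}$. The image of the cycle in the definition of $Y_\ell$ therefore dies at $\Psi z$, and it lies in $\{\r'<t+C|\e|\}$.

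If $k=d-1$, then the component of $\Psi z$ in $\{\r'\ge t+C|\e|\}$ lies in $\Psi(K_z(t))$. Let $y\in K_z(t)\sm\{z\}$. For $|y-z|<5\ell$, we have $\r'(\Psi y)=(1+\e)\r(y)<r'$. For the remaining $y$, we have $\r'(\Psi y)<r'$ because $z$ is clean and $|\e|\ell=o(\zeta)$. So \eqref{elder_eq} holds, and the claim is proved in both cases.

The process $\Psi(\PP)$ is Poisson with intensity $(1+\e)^{-d}$ in $\Psi(D)$ and intensity $1$ outside. With $N:=\#(\PP\cap D)$, a change of measure gives
\begin{equation}\label{lr_eq}
(1+\e)^d\F(\ell')\ge\P\big(N_{\ell'}(\Psi W_1)\ge1\big)\ge\E\big[(1+\e)^{dN}e^{-((1+\e)^d-1)|D|};E\big].
\end{equation}

On $E$, one member of a deterministic family of $\exp(o(\ell^{d-1}))$ subsets of $D$, each of volume $v\ell^d-O(\ell^{d-1})$, is empty. For $k\le d-2$, this follows by applying Lemma \ref{void_lem} to $A_z$. For $k=d-1$, take the single set $B_{\ell-\sqrt d}$. Given that one such set is empty, $N$ is Poisson with mean $|D|-v\ell^d+O(\ell^{d-1})$. The Poisson tail bound and Proposition \ref{scal_prop} give
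$$\P\big(E,\ \big|N-|D|+v\ell^d\big|>\ell^{d-1/4}\big)\le\exp\big(-v\ell^d+O(\ell^{d-1})-c\ell^{d-1/2}\big)=o(\F(\ell)).$$
Thus \eqref{lr_eq} yields $\F(\ell')\ge(1-o(1))e^{-dv\e\ell^d}\F(\ell)$.

Given $s\in\R$, choose $\e$ such that $\ell'=\ell+s/(dv\ell^{d-1})$. Then $dv\e\ell^d\to s$, so $\liminf\F(\ell')/\F(\ell)\ge e^{-s}$. Applying this bound at $\ell'$, with $-s+\de$ in place of $s$ for an arbitrary $\de>0$, gives the matching upper bound.\qed

\appendix

\section{Percolation properties}
\label{perc_sec}

In this section, the radius is $1$, and the intensity $\la$ ranges over a compact interval $I=[\la_0,\la_1]\subset(0,\infty)$ on which the constants may depend. Write $K_x:=K_x(1)$ and $\theta_V(\la):=\P_\la(|K_o|>V)$. By scaling, the function of Section \ref{hole_sec} is $\vartheta_V(t)=\theta_V(t^d)$, and there we take $I=[(t_0/2)^d,T^d]$.

The next proposition says that once components of volume $V$ are not too rare, a small decrease of the intensity removes almost all components of intermediate volume.

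\begin{proposition}[Intermediate components]\label{perc_prop}
For all large $R$, all $V\ge R$, all $\la\in I$ and almost every $\mu\in[\la_0,\la]$,
$$\theta_R(\mu)-\theta_V(\mu)\le\frac C{\theta_V(\la)}\Big(R^{-c(\la-\mu)}+R^{-1/2}|\theta_V'(\mu)|\Big).$$
\end{proposition}

Call an event \emph{increasing} if it is a property of the vacant set that is preserved when this set grows. Put $b:=4+2\sqrt d$. For an increasing event $A$, define
$$I_x(A):=\P_\la(\PP\sm B_b(x)\in A)-\P_\la(\PP\in A).$$
Since $B_b(x)$ is empty with probability bounded away from $0$,
\begin{equation}\label{fe_eq}
|I_x(A)-I_x(A')|\le C\,\P_\la(A\triangle A').
\end{equation}
Moreover, wherever the derivative exists,
\begin{equation}\label{russo_eq}
\sum_{x\in\Z^d}I_x(A)+\int_{\R^d}I_x(A)\,\d x\le-C\frac{\d}{\d\la}\P_\la(A).
\end{equation}
To see this, let $N$ be the number of points in $B_b(x)$, and let $g(j):=\P(A\mid N=j)$, which is nonincreasing. As $\P(N>j)\le C\P(N=j)$,
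$$I_x(A)=\sum_{j\ge0}\P(N>j)\big(g(j)-g(j+1)\big)\le C\int_{B_b(x)}\P(\PP\in A,\ \PP\cup\{y\}\notin A)\,\d y.$$
The same integral over all of $\R^d$ is at most $-\frac{\d}{\d\la}\P_\la(A)$. This follows from the Margulis-Russo formula \cite[Chapter 19]{lp} by raising the intensity in a large bounded set only.

We use the influence inequality of \cite{bkkkl} in the form given in \cite[Section 2]{gjn}. Let $A$ be an event in a finite product of copies of a probability space. Let $\operatorname{Inf}_e$ be the probability that the conditional probability of $A$, given all coordinates but $e$, lies in $(0,1)$. Then
\begin{equation}\label{kkl_eq}
\sum_e\operatorname{Inf}_e\ge c\,\P(A)(1-\P(A))\log\big(1/\max_e\operatorname{Inf}_e\big).
\end{equation}

We take as coordinates the configurations in the cubes $Q=x+W_1$, $x\in\Z^d$. For an increasing event, $\operatorname{Inf}_Q\le CI_x(A)$. Indeed, if $A$ is not determined by the points outside $Q$, then it holds after $B_b(x)$ is emptied, and it fails after $Q^{(1)}$ is removed from the vacant set. Condition on the points outside $B_b(x)$. By the Harris inequality, the latter failure is positively correlated with the event that the points in $B_b(x)$ cover $Q^{(1)}$. This event has probability at least $c$, and if both occur, then $A$ fails.

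Let $\Lambda_j:=\Z^d\cap[-j,j]^d$. Comparing the influences of translates, as in the next proof, is an idea from \cite{dkt}.

\begin{lemma}[Sharp threshold]\label{sharp_lem}
For all large integers $J$, all $V>0$ and all $\mu\le\la$ in $I$,
$$\P_\mu\big(|K_y|\le V\text{ for all }y\in\Lambda_{2J}\big)\le CJ^{-c(\la-\mu)}/\theta_V(\la).$$
\end{lemma}

\begin{proof}
Let $A$ be the event that the vacant component of $o$ within a large fixed ball has volume above $V$. These events increase to $\{|K_o|>V\}$ as the ball grows, so it suffices to prove the analogous bound for $A$ with uniform constants. Let $A_j$ be the union of the translates of $A$ by $\Lambda_j$. Put $f_j(\mu):=\P_\mu(A_j)$ and $h:=\lfloor J^{1/2}\rfloor$.

By telescoping, some $j\in[J+h,2J-h]$ satisfies $\int_I(f_{j+h}-f_{j-h})\le CJ^{-1/2}$. So $f_{j+h}-f_{j-h}\le J^{-1/4}$ outside a set of intensities of measure $CJ^{-1/4}$. Consider a non-exceptional intensity. The translates of $A_j$ by $\Lambda_h$ lie between $A_{j-h}$ and $A_{j+h}$. Hence \eqref{fe_eq} gives
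$$|I_{x+y}(A_j)-I_x(A_j)|\le CJ^{-1/4}\qquad\text{for }y\in\Lambda_h.$$

If $I_x(A_j)\ge J^{-1/8}$ for some $x\in\Z^d$, then $\sum_xI_x(A_j)\ge h^dJ^{-1/8}/2\ge\log J$. Otherwise, \eqref{kkl_eq} applies with all influences at most $CJ^{-1/8}$. In both cases, \eqref{russo_eq} yields $-f_j'\ge cf_j(1-f_j)\log J$. Integrating the derivative of $\log(f_j/(1-f_j))$ from $\mu$ to $\la$, and using $f_j(\la)\ge\P_\la(A)$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perc_prop}]
All probabilities refer to the intensity $\mu$. Let $E_x$ be the event that deleting the points in $B_b(x)$ makes some vacant component of volume in $(R,V]$ part of a component of volume above $V$. On $E_o$, this deletion switches on the event $\{|K_y|>V\}$ for a set of points $y$ of volume at least $R$. By stationarity and \eqref{russo_eq},
\begin{equation}\label{arm_eq}
R\,\P(E_o)\le\int_{\R^d}I_x(|K_o|>V)\,\d x\le C|\theta_V'(\mu)|.
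\end{equation}

Put $J:=\lfloor R^{1/(6d)}\rfloor$ and fix $y\in\Lambda_{2J}\sm\{o\}$. Let $\pi_y$ be the probability that a vacant path in $B_{3dJ}$ joins $o$ to $y$. If $|K_o|>V$, then a vacant path in $\bar B_{|y|}$ joins $o$ to $\partial B_{|y|}$. By isotropy, such a path ending in $B_1(y)$ exists with probability at least $c\theta_V(\la)J^{1-d}$. Requiring in addition that $B_2(y)$ be empty, we get from the Harris inequality that
$$\pi_y\ge c\theta_V(\la)J^{1-d}.$$

We now argue as in \cite{cerf}. Explore $K_o$ by successively revealing the lattice cubes within distance $2$ of it, and let $U$ be their union. Given the exploration, $\PP\sm U$ is a Poisson process outside $U$. Suppose that $R<|K_o|\le V$. Consider the event $\{|K_y|>V\}$, and the event that a path in $B_{3dJ}$ joins $y$ to $o$ in the vacant set of $\PP\sm U$. Both are preserved when points of $\PP\sm U$ are deleted, and the second has conditional probability at least $\pi_y$.

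If both occur, follow the path from $y$ until it first comes within distance $1$ of $U$. The point reached belongs to $K_y$ and is within distance $3+\sqrt d$ of $K_o$. So $E_x$ occurs for a lattice point $x$ next to it. By the Harris inequality,
$$\pi_y\,\P(R<|K_o|\le V<|K_y|)\le CJ^d\,\P(E_o).$$
Now sum over $y$, use \eqref{arm_eq} and $J^{3d}\le R^{1/2}$, and add the bound of Lemma \ref{sharp_lem}.
\end{proof}

\begin{corollary}[Growth of components]\label{grow_cor}
For every $p\ge1$ there is $C_p$ such that the following holds for large $\ell$. Let $R=\exp(\ell^{d-1/4})$, $V\ge R$ and $\de:=C_p(\log\ell)^2/\log R$. If $[\la-\de,\la]\subset I$ and $\theta_V(\la)\ge\ell^{-p}$, then $\theta_{\ell^{2p}V}(\la-\de)\ge\ell^{-p}/2$.
\end{corollary}

\begin{proof}
We first show that
\begin{equation}\label{double_eq}
\theta_{3V/2}(\la)\ge\theta_V(\la)^2/16.
\end{equation}
Let $H_\pm$ be the half-spaces $\{\pm x_1>0\}$. By the mass-transport principle, given $V<|K_o|<\infty$, the origin is a uniform point of its component. So $|K_o\cap H_+|/|K_o|$ is uniform on $[0,1]$. If $|K_o|=\infty$, then by symmetry $|K_o\cap H_+|=\infty$ with conditional probability at least $1/2$. Thus each of the two increasing events $\{|K_o\cap H_\pm|>3V/4\}$ has probability at least $\theta_V(\la)/4$. The Harris inequality gives \eqref{double_eq}.

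Now assume only that $\theta_V(\la)\ge\ell^{-p}/2$, and let $s:=C'\log\ell/\log R$ with $C'$ large. Apply Proposition \ref{perc_prop} with $3V/2$ in place of $V$, and average over $\mu\in[\la-2s,\la-s]$. By \eqref{double_eq}, some $\mu$ in this interval satisfies
$$\theta_R(\mu)-\theta_{3V/2}(\mu)\le C\ell^{2p}\big(R^{-cs}+R^{-1/2}/s\big)\le\ell^{-p-1}.$$
Since $\theta_R(\mu)\ge\theta_V(\la)$, we obtain $\theta_{3V/2}(\la-2s)\ge\theta_V(\la)-\ell^{-p-1}$. Iterating this $O(\log\ell)$ times proves the claim.
\end{proof}

\section{Volume computations}
\label{vol_sec}

In this section, we prove Proposition \ref{tube_prop}. By scaling, we may take $s=1$. The strategy for part (i) is Gromov's \cite{gromov17}, and we claim no novelty for that part. We give a complete proof because we need it for arbitrary compact sets, and because part (ii) uses the intermediate steps. The partition into thin convex pieces comes from \cite{gromov03,mem}; see \cite{kv} for a related cohomological treatment.

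For a compact set $S\subset\SS^{d-1}$,
\begin{equation}\label{polar_eq}
S^{(1)}=\big\{tx:x\in\SS^{d-1},\ 0<t<2\max_{u\in S}\langle x,u\rangle\big\}.
\end{equation}
In particular, $|S^{(1)}|$ is continuous in $S$ for the Hausdorff distance. For $b\notin A$, let $S_b(A):=\{(a-b)/|a-b|:a\in A\}$ be the radial projection of $A$ from $b$.

\begin{lemma}[Waist inequality for linked sets]\label{waist_lem}
If a $k$-cycle $\Gamma$ is linked with a compact set $A$, then $|S_b(A)^{(1)}|\ge v$ for some $b$ in the support of $\Gamma$.
\end{lemma}

\begin{proof}
By compactness and continuity, it suffices to reach $(1-\e)v$ for each $\e>0$. A \emph{cone} is a closed convex cone $\mathsf C$ with apex $o$ and nonempty interior. We metrize cones by the Hausdorff distance between the sets $\mathsf C\cap\bar B_1$. A cone is \emph{$\de$-thin} if $\mathsf C\cap B_1$ lies within distance $\de$ of a linear subspace of dimension $k+1$.

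\smallskip\noindent\textbf{Centers of thin cones.}
We claim that, for small $\de$, every $\de$-thin cone has a unit vector $u$ in its interior with
\begin{equation}\label{center_eq}
|\mathsf C\cap B_1(u)|>(1-\e)\frac v\k\,|\mathsf C\cap B_1|.
\end{equation}

Let $E$ be the subspace, and let $g(x)$ be the $m$-dimensional volume of $\mathsf C\cap(x+E^\perp)$ for $x\in E$. On the projection of $\mathsf C$ to $E$, the function $f:=g^{1/m}$ is $1$-homogeneous and, by the Brunn-Minkowski inequality, concave. Let $u_E$ maximize $f$ on the unit sphere of $E$, and normalize $f(u_E)=1$. For $x$ in the projection and $t>0$, we have $1+tf(x)\le f(u_E+tx)\le|u_E+tx|$. Letting $t\to0$ gives $f(x)\le\langle x,u_E\rangle$. By concavity, $t\mapsto f(u_E+tw)$ is therefore nonincreasing on $[0,\infty)$ for each $w\in E$ orthogonal to $u_E$.

Let $X'$ have density proportional to $g$ on the unit sphere of $E$. The angle $\phi$ between $X'$ and $u_E$ has density $\cos^m\phi\,\sin^{k-1}\phi$ on $[0,\pi/2]$, multiplied by a nonincreasing function. Without this factor, $\phi$ would be distributed as the angle between a uniform point of $\SS^{d-1}$ and $\SS^m$. Chebyshev's integral inequality and \eqref{polar_eq} thus give $2^d\,\E\langle X',u_E\rangle^d\ge v/\k$.

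On the other hand, $|\mathsf C\cap B_1(u)|/|\mathsf C\cap B_1|=2^d\,\E\langle X,u\rangle_+^d$, where $X$ is uniform on $\mathsf C\cap\SS^{d-1}$. The normalized projection of $X$ to $E$ is within $O(\de)$ of $X$, and its law is within $O(\de)$ of the law of $X'$ in total variation. Choosing $u$ within $O(\de)$ of $u_E$ gives \eqref{center_eq}.

We can choose $u=u(\mathsf C)$ continuously. Indeed, a vector that works for $\mathsf C$ also works for nearby cones. A convex combination $x$ of vectors that work lies in the interior of $\mathsf C$, and it satisfies \eqref{center_eq} by the Brunn-Minkowski inequality. Replacing $x$ by $x/|x|$ translates the ball by an element of $\mathsf C$, which cannot decrease its intersection with $\mathsf C$. So a partition of unity gives a continuous choice.

\smallskip\noindent\textbf{Cutting into thin cones.}
For a unit vector $w$, write $\mathsf C_w:=\{x\in\mathsf C:\langle x,w\rangle\ge0\}$. Call $w$ \emph{balanced} if both $\mathsf C_w$ and $\mathsf C_{-w}$ contain more than a third of the volume of $\mathsf C\cap B_1$. Given linear subspaces $E_1,\dots,E_N$ of dimension $k+2$, put $\CC_0:=\{\R^d\}$ and
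$$\CC_j:=\{\mathsf C_w:\mathsf C\in\CC_{j-1},\ w\in E_j\text{ balanced}\}.$$
We claim that the subspaces can be chosen such that all cones in $\CC_N$ are $\de$-thin.

By the Rogers-Shephard inequality \cite{rs}, the volume of the projection of a convex body to $E_j$, times the largest volume of a section parallel to $E_j^\perp$, is at most a constant times the volume of the body. So each of the two pieces of a balanced cut of $\mathsf C\cap B_1$ occupies at least a fraction $c$ of the projection to $E_j$. Their projections have disjoint interiors, so each occupies at most a fraction $1-c$.

Now let $E_1,\dots,E_N$ run many times through a fine net of the Grassmannian. Then, for $\mathsf C\in\CC_N$, all $(k+2)$-dimensional projections of $\mathsf C\cap B_1$ have arbitrarily small volume. By John's ellipsoid theorem, $\mathsf C$ is $\de$-thin.

\smallskip\noindent\textbf{A Borsuk-Ulam argument.}
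Choose $\beta\in H^k(\R^d\sm A)$ with $\beta(\Gamma)\ne0$. We denote its pullbacks by the same letter. Define open sets $\Omega_j\subset\CC_j\times(\R^d\sm A)$ by downward induction:
\begin{itemize}
\item $(\mathsf C,b)\in\Omega_N$ if the ray from $b$ in direction $u(\mathsf C)$ misses $A$;
\item $(\mathsf C,b)\in\Omega_{j-1}$ if, for every unit vector $w\in E_j$ that exactly bisects $|\mathsf C\cap B_1|$, at least one of $(\mathsf C_w,b)$ and $(\mathsf C_{-w},b)$ lies in $\Omega_j$.
\end{itemize}
We claim that $\beta$ vanishes on each $\Omega_j$. On $\Omega_N$, sliding $b$ along its ray deforms the projection to $\R^d\sm A$ into a map to the complement of a large ball. The claim follows since $H^k(\SS^{d-1})=0$.

For the induction step, let $\SS^{k+1}$ be the unit sphere of $E_j$. Let $\tau$ be the involution $w\mapsto-w$ on $\Omega_{j-1}\times\SS^{k+1}$. Let $\Omega'$ be the open set of triples $(\mathsf C,b,w)$ such that $w$ is balanced and $(\mathsf C_w,b)\in\Omega_j$. By induction, $\beta$ vanishes on $\Omega'$.

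Pull back Steenrod's external square of $\beta$ along the equivariant map $x\mapsto(x,\tau x)$; see \cite[Chapter VII]{se}. Since $\beta$ comes from $\Omega_{j-1}$, the result is
$$P(\beta)=\sum_{i=0}^k\omega^{k-i}\operatorname{Sq}^i\beta\in H^{2k}(\Omega_{j-1}\times\R P^{k+1}),$$
where $\omega$ generates $H^1(\R P^{k+1})$. The same construction for pairs shows that $P(\beta)$ vanishes on $(\Omega'\cup\tau\Omega')/\tau$. The class $\omega$ vanishes on the open set where $w$ is not an exact bisector, because the double cover is trivial there. These two open sets cover $\Omega_{j-1}\times\R P^{k+1}$, so $\omega P(\beta)=0$. In the K\"unneth decomposition, the coefficient of $\omega^{k+1}$ is $\beta$. Hence $\beta$ vanishes on $\Omega_{j-1}$.

Since $\beta(\Gamma)\ne0$, some $b$ in the support of $\Gamma$ satisfies $(\R^d,b)\notin\Omega_0$. Unwinding the definitions, we obtain a partition of $\R^d$ into $2^N$ cones $\mathsf C\in\CC_N$ with $u(\mathsf C)\in S_b(A)$. Summing \eqref{center_eq} over these cones gives $|S_b(A)^{(1)}|\ge(1-\e)v$.
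\end{proof}

\begin{lemma}[Radial projection]\label{proj_lem}
Let $A\subset\R^d\sm B_1$ be compact and $S:=S_o(A)$. Then $|A^{(1)}|\ge|S^{(1)}|$. The inequality is strict if $A\ne S$ and $S$ has no isolated points.
\end{lemma}

\begin{proof}
Take finitely many points $r_iu_i\in A$ with distinct directions $u_i\in S$. Let $\mathsf C_i$ be the Voronoi cell of $u_i$ among the $u_j$, which is a cone containing $u_i$. The sets
$$P_i:=\big(\mathsf C_i\cap B_1(u_i)\big)+(r_i-1)u_i\subset\mathsf C_i\cap B_1(r_iu_i)$$
overlap only in null sets and lie in $A^{(1)}$. Their total volume is $|\bigcup_iB_1(u_i)|$. Letting the directions become dense in $S$ gives the inequality.

Now let $r^*u^*\in A$ with $u^*\in S$ and $r^*>1$. Put $\de:=\min\{1,(r^*-1)/3\}$, $x^*:=(r^*+1-\de)u^*$ and $D:=B_\de(x^*)$. Then $D\subset A^{(1)}\sm B_{2+\de}$. If $P_i$ meets $D$, then $r_i-1\ge\de$, and therefore $P_i\subset\mathsf C_i+\de u_i$.

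Let $\pi$ be the nearest-point projection onto the convex hull of the points $\de u_j$. It is constant on $\mathsf C_i+\de u_i$. It is also the $1$-Lipschitz gradient of a convex function, so $0\le\operatorname{div}\pi\le d$ almost everywhere. Hence
$$\Big|D\sm\bigcup_iP_i\Big|\ge\frac1d\int_D\operatorname{div}\pi.$$
As the directions become dense, $\pi$ converges uniformly on $\bar D$ to the projection $\pi_\infty$ onto $\de\operatorname{conv}S$. By the divergence theorem, $|A^{(1)}|\ge|S^{(1)}|+d^{-1}\int_D\operatorname{div}\pi_\infty$.

If the last integral vanishes, then the positive semidefinite derivative of $\pi_\infty$ vanishes almost everywhere on $D$, so $\pi_\infty$ is constant there. But $\pi_\infty(|x^*|u)=\de u$ for every $u\in S$. So $u^*$ would be isolated in $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tube_prop}]
Part (i) follows from Lemmas \ref{waist_lem} and \ref{proj_lem}, since the point $b$ has distance at least $1$ from $A$.

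Suppose that (ii) fails for every $\eta>0$. Then there are sets $A_j=A_{1,j}\cup A_{2,j}$ as in (ii) with $|A_j^{(1)}|\to v$. The sets $A_{i,j}$ are connected, so they have bounded diameter. By (i), their $1$-neighborhoods intersect for large $j$. After translating and passing to a subsequence, $A_{i,j}$ converges in Hausdorff distance to a compact connected set $A_{i,\infty}$. The union $A:=A_{1,\infty}\cup A_{2,\infty}$ satisfies $|A^{(1)}|\le v$.

We claim that
\begin{equation}\label{rank_eq}
\dim H_m(A^{(1)})\ge2\qquad\text{and}\qquad H_m\big(A_{i,\infty}^{(1)}\big)\ne0\quad\text{for }i=1,2.
\end{equation}
Let $P\subset P'\subset A^{(1)}$ be compact polyhedra with $A$ in the interior of $P$. For large $j$, we have $A_j\subset P$ and $P'\subset A_j^{(1)}$. The two cycles belonging to $A_j$ avoid $P'$. They are linearly independent in $H_k(\R^d\sm A_j)$, hence also in $H_k(\R^d\sm P)$. By Alexander duality, the map $H_m(P)\to H_m(P')$ has rank at least $2$. Since $H_m(P)$ is finite-dimensional, letting $P'$ exhaust $A^{(1)}$ gives the first claim in \eqref{rank_eq}. The same argument with a single cycle gives the second. In particular, neither $A_{i,\infty}$ lies in a line.

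Lemma \ref{waist_lem} provides points $b_j\notin A_j^{(1)}$ with $|S_{b_j}(A_j)^{(1)}|\ge v$. They stay bounded, since otherwise these volumes would tend to $\k<v$ along a subsequence. Take a limit point as the origin. Then $A\cap B_1=\varnothing$, and $S:=S_o(A)$ satisfies $|S^{(1)}|\ge v\ge|A^{(1)}|$. The set $S$ is a union of two connected sets, neither of which is a single point. So Lemma \ref{proj_lem} forces $A=S$.

By \eqref{polar_eq}, $A^{(1)}$ is then homotopy equivalent to $\R^d\sm S^\circ$, where
$$S^\circ:=\{x:\langle x,u\rangle\le0\text{ for all }u\in S\}$$
is a closed convex cone. If $S^\circ$ is a linear subspace, then its complement is homotopy equivalent to a sphere. Otherwise, there is $x\in S^\circ$ with $-x\notin S^\circ$, and the complement is star-shaped about $-x$. In both cases $\dim H_m(A^{(1)})\le1$, which contradicts \eqref{rank_eq}.
\end{proof}

\end{document}
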